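# The flux algebra at future null infinity with time-dependent superrotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the Lie algebra generated by the energy, angular momentum and helicity flux operators at future null infinity when all test functions depend on retarded time. We show that the fluxes are operators on the wave packets of Fock space exactly when this dependence is polynomial. They then generate a semi-direct product $\mathfrak a\ltimes\mathfrak n$, with no central term. The algebra $\mathfrak a$ consists of all vector fields on $\mathcal I^+$ with polynomial time dependence, including those that tilt the null direction, together with time-dependent local duality rotations. The ideal $\mathfrak n$ is an explicit tower of non-local bilinears. We construct improved fluxes that represent $\mathfrak a$ exactly, and prove that they are the only hermitian operators extending the Weyl BMS and helicity fluxes to a representation of $\mathfrak a$. The results hold for massless bosons of any spin in any dimension $d\ge4$.

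## 1 Introduction

Radiation in an asymptotically flat spacetime is recorded at future null infinity $\mathcal I^+$, where the BMS group acts [1]. This group has been enlarged by superrotations [2], Weyl rescalings [3] and Carrollian diffeomorphisms [4]. All of these are generated by vector fields $f(u,\Omega)\partial_u+Y^A(\Omega)\partial_A$, so they map null generators to null generators.

Liu and Long realized such transformations by smeared flux operators $\mathcal T_f$ and $\mathcal M_Y$ [5,6]. In Maxwell theory they found that the commutator of two superrotations contains a helicity flux $\mathcal O_g$, and that the three families close when $\dot Y=\dot g=0$ [6]. The construction was later carried over to gravity, higher spins and higher dimensions [7,8], and its geometry was studied in [9].

Two obstacles remain. First, time-dependent $Y$ or $g$ produce new non-local operators in the commutators. Second, the central charge is proportional to $\delta^{(2)}(0)$ and violates a Jacobi identity [8,10]. One remedy is to keep $Y$ time-independent and $f$ at most quadratic in $u$ [10]. Casali and Pozzi recently obtained an $\mathfrak{sl}(2,\mathbb R)$ extension of this type for light-ray operators in conformal field theory [11], following [12,13]. Other moments of the stress tensor generate the wedge of $w_{1+\infty}$ [14], which is a different algebra from the one considered here.

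The closest earlier result is that of Guo, Liu and Long for the Dirac field [10]. Fermions have no non-local terms, and their commutators for arbitrary time dependence have the form of the algebra $\mathfrak a$ below, up to divergent central terms. Time-dependent superrotations were then discarded in that work. For bosons, the algebra generated by the unrestricted fluxes has not, to our knowledge, been determined.

In this work, we remove the condition $\dot Y=\dot g=0$ and find that algebra (Theorem 4). It contains a representation of all polynomial vector fields on $\mathcal I^+$, intertwined with duality rotations (Theorem 3), and this representation is unique (Theorem 5). Polynomial time dependence is forced on Fock space (Theorem 1). Assigning a finite value to the central charge does not evade this, since it contradicts unitarity (Proposition 2).

Several ingredients are borrowed. Light-ray operators were treated as second quantized one-particle operators on wave packets in [15]. Collinear pair creation by time-resolved fluxes appears in [16,17], and the need to integrate over complete null generators was stressed by Wall [18]. The role of half-densities in Fock representations of diffeomorphisms is discussed in [19]. Vector fields inside pseudo-differential algebras in one dimension were studied in [20]. The small-region argument for Proposition 2 is modelled on Śniady's no-go theorem for quadratic white noise [21].

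Section 2 fixes the notation, and section 3 defines the fluxes as operators. We derive the closed algebra in section 4, discuss uniqueness in section 5 and conclude in section 6. The longer proofs are given in four appendices.

## 2 Review of the formalism

We have $\mathcal I^+=\mathbb R\times S$, where $S$ is the unit sphere of dimension $m=d-2\geq2$, with metric $\gamma_{AB}$. A dot over a symbol denotes $\partial_u$. The radiative field $A(u,\Omega)$ is a real tensor on $S$ in an orthogonal representation $\rho$ of $SO(m)$. For the photon it is the one-form $A_A$. Its mode expansion is

$$
A(u,\Omega)=\int_0^\infty\frac{d\omega}{\sqrt{4\pi\omega}}\left[a(\omega,\Omega)e^{-i\omega u}+a^\dagger(\omega,\Omega)e^{i\omega u}\right], \tag{2.1}
$$

with $[a,a^\dagger]=\delta(\omega-\omega')\delta(\Omega-\Omega')$ in an orthonormal frame.

Let $\mathfrak b$ be the space of anti-hermitian angular operators

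$$
D=\nabla_Y+\tfrac12\nabla\!\cdot Y+G, \tag{2.2}
$$

where $Y$ is a smooth vector field and $G$ is a smooth field of infinitesimal rotations acting in the representation $\rho$. This is a Lie algebra, because the curvature $[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ is again such a rotation. For a function $h$, we write $h\circ D=\frac12(hD+Dh)$. This is the element of $\mathfrak b$ with data $(hY,hG)$. One has

$$
[D,h]=Y(h),\qquad [D,h\circ D']=h\circ[D,D']+Y(h)\circ D'. \tag{2.3}
$$

A test function is a pair $\xi=(f,D)$, where $f$, $Y$ and $G$ may all depend on $u$. The corresponding flux is

$$
\mathcal F_\xi=\int du\,d\Omega\,:\!\dot A\cdot(f\dot A+DA)\!:\,. \tag{2.4}
$$

For the photon in $d=4$, define

$$
(\Delta_YA)_A=Y^C\nabla_CA_A+\tfrac12(\nabla\!\cdot Y)A_A+\tfrac12(\nabla_AY_C-\nabla_CY_A)A^C,\qquad (JA)_A=\epsilon_{BA}A^B .
$$

The operators of [6] are then $\mathcal T_f=\mathcal F_{(f,0)}$, $\mathcal M_Y=\mathcal F_{(0,\Delta_Y)}$ and $\mathcal O_g=\mathcal F_{(0,gJ)}$. It was shown there that

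$$
[\Delta_Y,\Delta_Z]=\Delta_{[Y,Z]}+o(Y,Z)J,\qquad o(Y,Z)=\tfrac14\epsilon^{BC}\Theta_{AB}(Y)\Theta^A{}_C(Z), \tag{2.5}
$$

where $\Theta_{AB}(Y)=\nabla_AY_B+\nabla_BY_A-\gamma_{AB}\nabla\!\cdot Y$. Three of the commutators in [6] read

$$
[\mathcal T_{f_1},\mathcal T_{f_2}]=i\mathcal T_{f_1\dot f_2-f_2\dot f_1}-\frac{ic}{24\pi}\int du\,d\Omega\,(f_1\partial_u^3f_2-f_2\partial_u^3f_1), \tag{2.6}
$$

$$
[\mathcal T_f,\mathcal M_Y]=-i\mathcal T_{Y(f)}+i\mathcal M_{f\dot Y}+\tfrac i2\mathcal O_{\epsilon_{CA}\dot Y^A\nabla^Cf}+\tfrac i4\mathcal Q_{\partial_u(\dot Y(f))}, \tag{2.7}
$$

$$
[\mathcal M_Y,\mathcal M_Z]=C_M+i\mathcal M_{[Y,Z]}+i\mathcal O_{o(Y,Z)}+\frac i2\int du\,d\Omega:\!(\partial_u^{-1}\Delta_{\dot Y}A)\cdot\Delta_{\dot Z}A\!:\,. \tag{2.8}
$$

Here $c=\delta^{(2)}(0)$, $C_M$ is a divergent c-number, and $\mathcal Q_h=\int du\,d\Omega\,h:\!A\cdot A\!:$. The operator $\partial_u^{-1}$ is convolution with $\frac12\mathrm{sgn}(u)$. The last terms of (2.7) and (2.8) obstruct closure. We will use these two equations only as checks.

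## 3 Quantization of the flux operators

### 3.1 Admissible test functions

Let $\mathcal W$ be the space of finite sums of $N$-particle states whose wave functions are smooth and compactly supported in $((0,\infty)\times S)^N$. It contains the vacuum and is dense in Fock space. Throughout, "hermitian" means symmetric on $\mathcal W$.

Matrix elements of the flux densities between states of $\mathcal W$ decrease rapidly in $u$. Hence $\mathcal F_\xi$ has finite matrix elements whenever $\xi$ is *tempered*, meaning that its coefficients and each of their derivatives grow at most polynomially. A commutator needs more than matrix elements.

**Theorem 1.** *Let $\xi$ be smooth and tempered. If $\xi$ is a polynomial in $u$, then $\mathcal F_\xi$ is a hermitian operator from $\mathcal W$ to $\mathcal W$ that conserves particle number. Otherwise $\mathcal F_\xi\Psi$ is not normalizable for any non-zero $\Psi\in\mathcal W$.*

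The proof is in Appendix A.

One might hope to keep general $f$ in some other Hilbert space, with $c$ replaced by a finite number. The value $c=1/12\pi$ was suggested in [6], and a renormalized Virasoro symmetry was contemplated in [12]. Let $\mathcal T_n(h)$ be the flux with $f=\frac12(1+u^2)e^{in\vartheta}h(\Omega)$, where $\vartheta=2\arctan u$ and $h$ is smooth and real. Then (2.6) becomes

$$
[\mathcal T_n(h),\mathcal T_{n'}(h')]=(n-n')\mathcal T_{n+n'}(hh')+\frac{c}{6}(n^3-n)\delta_{n+n',0}\int d\Omega\,hh'. \tag{3.1}
$$

**Proposition 2.** *Suppose that (3.1) holds with finite real $c$ on a space with a positive inner product, and that $\mathcal T_n(h)^\dagger=\mathcal T_{-n}(h)$. Suppose that a unit vector $|0\rangle$ is annihilated by all $\mathcal T_n(h)$ with $n\ge-1$. Then $c=0$, and every $\mathcal T_n(h)$ annihilates $|0\rangle$.*

The proof is in Appendix B. From now on, all test functions are polynomial in $u$ and smooth on $S$.

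### 3.2 One-particle form

On one-particle wave functions,

$$
u=-i\partial_\omega,\qquad \partial\equiv\partial_u=-i\omega,\qquad [\partial^l,u]=l\,\partial^{l-1}\quad(l\in\mathbb Z).
$$

Since $\omega>0$, the inverse $\partial^{-1}$ is unambiguous and agrees with the convolution above.

Let $\mathcal U_k$ be the real span of the operators $hD_1\cdots D_j$ with $j\le k$, where $h\in C^\infty(S)$ and $D_i\in\mathfrak b$. Let $\mathcal P$ be the real associative algebra spanned by

$$
u^nU\partial^{\,l},\qquad n\ge0,\quad l\in\mathbb Z,\quad U\in\mathcal U_k,\quad k\ge 0. \tag{3.2}
$$

The operators $u^n\partial^l$ are linearly independent, so this normal form is unique. We write $\mathcal P_r$ for the span of the terms (3.2) with $k+l\le r$. Thus $\partial$ and $D$ have order one, while $u$ and $h$ have order zero.

Each elementary commutator $[\partial^l,u]$, $[D,h]$ or $[D,D']$ lowers the order by one. The adjoint reverses a product and changes the sign of each factor of odd order. Therefore

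$$
\mathcal P_r\mathcal P_s\subset\mathcal P_{r+s},\qquad[\mathcal P_r,\mathcal P_s]\subset\mathcal P_{r+s-1},\qquad P^\dagger-(-1)^rP\in\mathcal P_{r-1}\quad(P\in\mathcal P_r). \tag{3.3}
$$

For anti-hermitian $P\in\mathcal P$, define a hermitian operator on $\mathcal W$ by

$$
\mathcal H[P]=i\int d\omega\,d\Omega\;a^\dagger\cdot Pa,\qquad\text{so that}\qquad[\mathcal H[P],\mathcal H[P']]=i\mathcal H\big[[P,P']\big]. \tag{3.4}
$$

The map $\mathcal H$ is injective, as one sees on one-particle states. We also need the automorphism $\tau(X)=\omega^{1/2}X\omega^{-1/2}$ of $\mathcal P$. It preserves each $\mathcal P_r$, because the Leibniz rule gives, for a polynomial $R(u)$,

$$
\tau^{\pm1}(R)=\sum_{j\ge0}\binom{\pm1/2}{j}R^{(j)}\partial^{-j},\qquad R^{(j)}=\partial_u^jR. \tag{3.5}
$$

Now insert (2.1) into $\int:\!\dot A\cdot XA\!:$ with $X\in\mathcal P$. The $aa$ and $a^\dagger a^\dagger$ terms vanish, since a product of two positive-frequency packets integrates to zero. The term with $a^\dagger$ taken from $\dot A$ equals $\frac i2\int a^\dagger\cdot\tau(X)a$, and the remaining term is its adjoint. Hence

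$$
\int du\,d\Omega:\!\dot A\cdot XA\!:\;=\mathcal H\!\left[\tfrac12\big(\tau(X)-\tau(X)^\dagger\big)\right]. \tag{3.6}
$$

Take $X=f\partial+D$. The operator $\tau(f\partial)=-i\omega^{1/2}f\omega^{1/2}$ is anti-hermitian, and $\tau(D)^\dagger=-\tau^{-1}(D)$. We find $\mathcal F_\xi=\mathcal H[\Phi_\xi]$ with

$$
\Phi_\xi=L_\xi+\sum_{j\ge2}\left\{\binom{1/2}{j}f^{(j)}\partial^{1-j}+\frac12\left[\binom{1/2}{j}+\binom{-1/2}{j}\right]D^{(j)}\partial^{-j}\right\}, \tag{3.7}
$$

where

$$
L_\xi=f\partial+\tfrac12\dot f+D. \tag{3.8}
$$

The sum in (3.7) is finite, and its $j=2$ term is $\frac18(\ddot D\partial^{-2}-\ddot f\partial^{-1})$.

## 4 Symmetry algebra at $\mathcal I^+$

### 4.1 Vector fields on $\mathcal I^+$

The operator $L_\xi$ is the derivative of a half-density along $f\partial_u+Y^A\partial_A$, supplemented by a rotation of the polarization. Using $f\circ\dot D=f\dot D+\frac12\dot Y(f)$, we compute

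$$
[f\partial+\tfrac12\dot f,\,D]=f\dot D-Y(f)\partial-\tfrac12Y(\dot f)=L_{(-Y(f),\,f\circ\dot D)}.
$$

Together with the standard bracket of two operators $f\partial+\frac12\dot f$, this gives $[L_{\xi_1},L_{\xi_2}]=L_{[\xi_1,\xi_2]}$, where

$$
[\xi_1,\xi_2]=\Big(f_1\dot f_2-f_2\dot f_1+Y_1(f_2)-Y_2(f_1),\;\;f_1\circ\dot D_2-f_2\circ\dot D_1+[D_1,D_2]\Big). \tag{4.1}
$$

We call this Lie algebra $\mathfrak a$ and identify $\xi$ with $L_\xi$. The map $\xi\mapsto f\partial_u+Y^A\partial_A$ is a homomorphism onto all polynomial vector fields of $\mathcal I^+$. Its kernel consists of the local rotations $G(u,\Omega)$.

The algebra is graded, $\mathfrak a=\bigoplus_{w\ge-1}\mathfrak a_w$, where $\mathfrak a_w$ has $f\propto u^{w+1}$ and $D\propto u^w$, with $D=0$ for $w=-1$. The subalgebra $\mathfrak a_{-1}\oplus\mathfrak a_0$ is the Weyl BMS algebra extended by time-independent helicity rotations.

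### 4.2 Improved flux operators

Define $\widehat{\mathcal F}_\xi=\mathcal H[L_\xi]$. Taking $X=\tau^{-1}(L_\xi)$ in (3.6) expresses it as a finite sum of field bilinears,

$$
\widehat{\mathcal F}_\xi=\sum_{j\ge0}\binom{-1/2}{j}\int du\,d\Omega:\!\dot A\cdot L_{\xi^{(j)}}\,\partial_u^{-j}A\!:\,. \tag{4.2}
$$

**Theorem 3.** *For all $\xi,\eta\in\mathfrak a$, the identity*

$$
[\widehat{\mathcal F}_\xi,\widehat{\mathcal F}_\eta]=i\widehat{\mathcal F}_{[\xi,\eta]} \tag{4.3}
$$

*holds on $\mathcal W$. If $\ddot\xi=0$, then $\widehat{\mathcal F}_\xi=\mathcal F_\xi$. Under the bracket $-i[\,,]$, the original fluxes with $\ddot\xi=0$ generate exactly the space of all $\widehat{\mathcal F}_\xi$.*

The first statement follows from (3.4) and (4.1), and the second from (3.7). The third is proved in Appendix C.1.

For the photon in $d=4$, we use (2.5) and $f\circ\Delta_Z=\Delta_{fZ}+\frac12\epsilon_{CA}Z^A\nabla^Cf\,J$ to write (4.3) as

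$$
\begin{aligned}
[\widehat{\mathcal T}_{f_1},\widehat{\mathcal T}_{f_2}]&=i\widehat{\mathcal T}_{f_1\dot f_2-f_2\dot f_1},\\
[\widehat{\mathcal T}_f,\widehat{\mathcal M}_Y]&=-i\widehat{\mathcal T}_{Y(f)}+i\widehat{\mathcal M}_{f\dot Y}+\tfrac i2\widehat{\mathcal O}_{\epsilon_{CA}\dot Y^A\nabla^Cf},\\
[\widehat{\mathcal T}_f,\widehat{\mathcal O}_g]&=i\widehat{\mathcal O}_{f\dot g},\\
[\widehat{\mathcal M}_Y,\widehat{\mathcal M}_Z]&=i\widehat{\mathcal M}_{[Y,Z]}+i\widehat{\mathcal O}_{o(Y,Z)},\\
[\widehat{\mathcal M}_Y,\widehat{\mathcal O}_g]&=i\widehat{\mathcal O}_{Y(g)},\\
[\widehat{\mathcal O}_{g_1},\widehat{\mathcal O}_{g_2}]&=0 .
\end{aligned} \tag{4.4}
$$

Here $f$, $Y$, $Z$ and $g$ are polynomials of arbitrary degree in $u$. The Jacobi identities hold automatically, since all operators act on a common invariant domain. We add some comments.

- **Transformation law.** From (3.4), $i[\widehat{\mathcal F}_\xi,\psi]=L_\xi\psi$ for $\psi=|\partial_u|^{1/2}A$. The field that transforms geometrically under all of $\mathfrak a$ is therefore $\psi$.

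- **First improvements.** For time-independent $h$ and $D$, (3.6) gives $\mathcal Q_h=-\mathcal H[h\partial^{-1}]$, and (3.7) gives
$$
\widehat{\mathcal T}_{u^2h}=\mathcal T_{u^2h}-\tfrac14\mathcal Q_h,\qquad \widehat{\mathcal F}_{(0,u^2D)}=\mathcal F_{(0,u^2D)}+\tfrac14\int du\,d\Omega:\!A\cdot D\,\partial_u^{-1}A\!:\,. \tag{4.5}
$$
On one particle, $\mathcal Q_h$ acts as $h/\omega$ and $\widehat{\mathcal T}_{u^2h}$ acts as $h\,u\omega u$. The improved operator is thus still non-negative for $h\ge0$, which is Hardy's inequality.

- **Checks.** Let $y$ and $z$ be time-independent. By (4.4) and (4.5), $[\mathcal M_{uy},\mathcal M_{uz}]$ contains the non-local term $\frac i4\int:\!A\cdot[\Delta_y,\Delta_z]\partial_u^{-1}A\!:$. After integration by parts this is the last term of (2.8). In $[\mathcal T_h,\mathcal M_{u^2y}]$, each of the two improvements in (4.5) contributes $\frac i4\mathcal Q_{y(h)}$. Their sum is the last term of (2.7).

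### 4.3 Closed algebra

We now return to the original fluxes, with no restriction on their degree. Define

$$
\mathfrak n=\{P\in\mathcal P_{-1}:P^\dagger=-P\}. \tag{4.6}
$$

Since $\mathfrak a\subset\mathcal P_1$, equation (3.3) gives $[\mathfrak a,\mathfrak n]\subset\mathfrak n$ and $[\mathfrak n,\mathfrak n]\subset\mathfrak n$. The normal form (3.2) shows that $\mathfrak a\cap\mathfrak n=0$.

To write $\mathfrak n$ in terms of fields, note that $\int:\!A\cdot KA\!:\,=-\int:\!\dot A\cdot\partial^{-1}KA\!:$. As $K$ runs over $\mathcal P_0$, the operator $\tau(\partial^{-1}K)$ runs over $\mathcal P_{-1}$. By (3.6), $\mathcal H[\mathfrak n]$ is therefore spanned by

$$
\int du\,d\Omega\;u^n:\!A\cdot U\,\partial_u^{-j}A\!:\,,\qquad n,j\ge0,\quad U\in\mathcal U_j . \tag{4.7}
$$

For the photon in $d=4$, $\mathcal U_j$ is spanned by the operators $h^{A_1\cdots A_k}\nabla_{A_1}\cdots\nabla_{A_k}$ with $k\le j$, and by $J$ times such operators with $k\le j-1$. The case $j=0$ of (4.7) gives the operators $\mathcal Q_h$.

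**Theorem 4.** *The real Lie algebra generated by all polynomial fluxes $\mathcal F_\xi$ under $-i[\,,]$ is*

$$
\mathcal H[\mathfrak a\ltimes\mathfrak n]. \tag{4.8}
$$

*It is spanned by the operators (4.2) and (4.7). It is already generated by the fluxes with $\ddot\xi=0$ and the single operator $\mathcal T_{u^2}$.*

By (3.7), $\Phi_\xi-L_\xi\in\mathfrak n$, so the generated algebra is contained in (4.8). Conversely, Theorem 3 supplies $\mathfrak a$, and then $\Phi_{(u^2,0)}=L_{(u^2,0)}-\frac14\partial^{-1}$ supplies $\partial^{-1}$. Appendix C.2 shows that $\mathfrak a$ and $\partial^{-1}$ generate all of $\mathfrak n$, which completes the proof.

- **Non-local terms.** For all $\xi$ and $\eta$, we have $[\mathcal F_\xi,\mathcal F_\eta]-i\mathcal F_{[\xi,\eta]}\in i\mathcal H[\mathfrak n]$. The unwanted terms of [6] thus lie in an ideal, and the quotient by it is $\mathfrak a$.

- **Minimality.** The ideal contains operators with arbitrarily many angular derivatives. No enlargement of the fluxes by bilinears of bounded angular order can close.

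- **Carrollian truncation.** If $\dot D=0$, then $\Phi_\xi=\tau(f\partial+D)$, and these operators close among themselves. This is the closed algebra of [6], restricted to polynomial $f$ and with no central term.

## 5 Uniqueness of the improvement

The improvement (4.2) might look like one choice among many. It is in fact forced, even if one allows operators that are not bilinear or that change the particle number.

**Theorem 5.** *Let $\pi$ be a real-linear map from $\mathfrak a$ to hermitian operators $\mathcal W\to\mathcal W$, with $[\pi(\xi),\pi(\eta)]=i\pi([\xi,\eta])$. Suppose that $\pi(\xi)=\mathcal F_\xi$ for $\xi\in\mathfrak a_{-1}\oplus\mathfrak a_0$. Then $\pi(\xi)=\widehat{\mathcal F}_\xi$ for every $\xi\in\mathfrak a$.*

The proof is in Appendix D. It has two consequences.

- The fluxes $\mathcal M_{uy}$ and $\mathcal O_{ug}$, with time-independent $y$ and $g$, follow from the Weyl BMS and helicity fluxes and the algebra alone.

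- No such representation can keep $\mathcal T_{u^2}$ unchanged. Once time-dependent superrotations are admitted, it must be corrected by $-\frac14\mathcal Q_1$, with exactly this coefficient.

## 6 Conclusion and discussion

We have found the algebra generated by the fluxes for every tempered test function that defines an operator on wave packets. It is $\mathfrak a\ltimes\mathfrak n$. The fluxes at most linear in retarded time generate the factor $\mathfrak a$, which enlarges the intertwined Carrollian diffeomorphisms to all polynomial vector fields of $\mathcal I^+$. The result has the following limits.

- **Finite transformations.** Our statements concern Lie algebras, and $\mathfrak a$ as a whole cannot be exponentiated. Take a time-independent $y\neq0$. A unitary implementation of the flow of $u\,y^A\partial_A$ would conjugate the energy $\mathcal T_1\ge0$ into $\mathcal T_1+t\mathcal M_y$. On one particle this is $\omega+it\Delta_y$. It is not positive for $t\ne0$, because $i\Delta_y$ has expectation values of both signs and $\omega$ can be arbitrarily small.

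- **Soft sector.** States in $\mathcal W$ carry no memory, so we have not treated large gauge transformations. High moments of the fluxes can also be singular on states with soft tails, such as those created by local operators [22].

- **Interactions.** The algebra acts on the radiative Fock space. We do not claim that its generators are conserved in scattering.

## Appendix A: Pair creation

We prove Theorem 1. The pair-creation part of $\mathcal F_\xi$ has a symmetric two-particle kernel $K$. It is a distribution supported at $\Omega_1=\Omega_2$.

**The kernel vanishes exactly for polynomials.** Pair $K$ with two packets $\chi_i(u)e_i(\Omega)$, where the $e_i$ are real tensors and the Fourier transforms of the $\chi_i$ are smooth and compactly supported in $\omega>0$. The result is proportional to

$$
\int du\,\big[2F\dot\chi_1\dot\chi_2+B(\dot\chi_1\chi_2-\chi_1\dot\chi_2)\big],\qquad F=\int d\Omega\,f\,e_1\cdot e_2,\quad B=\int d\Omega\,e_1\cdot De_2 .
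$$

The two terms have opposite symmetry under $\chi_1\leftrightarrow\chi_2$, and product packets span a dense set of test functions. So $K=0$ if and only if, for all $e_1$ and $e_2$, the Fourier transforms obey

$$
\omega_1\omega_2\,\widetilde F(\omega_1+\omega_2)=0,\qquad(\omega_1-\omega_2)\,\widetilde B(\omega_1+\omega_2)=0\qquad(\omega_1,\omega_2>0).
$$

Equivalently, $\widetilde F$ and $\widetilde B$ vanish on $(0,\infty)$. Since $F$ and $B$ are real, this means that their transforms are supported at the origin, so that $F$ and $B$ are polynomials. Their degrees are bounded by the growth exponent of $\xi$, independently of the $e_i$. Hence $K=0$ if and only if $\xi$ is polynomial.

In that case the pair-annihilation part also vanishes, being the adjoint of the creation part. What remains is the second quantized differential operator (3.7), which preserves $\mathcal W$.

**A non-zero kernel is not normalizable.** Let $K\ne0$, and let $\Psi_N\neq0$ be the component of $\Psi$ with the largest particle number. The $(N+2)$-particle component of $\mathcal F_\xi\Psi$ is proportional to the symmetrization of $K\otimes\Psi_N$. It is supported on collinear configurations, which have measure zero. It can therefore be square integrable only if it vanishes.

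Choose two momenta in the support of $K$. Choose $N$ further momenta at which $\Psi_N\ne0$, with directions distinct from each other and from that of the first two. Near this configuration only the term $K\otimes\Psi_N$ survives, and it is not zero. $\square$

## Appendix B: Finite central charge

We prove Proposition 2. We use the theorem of Friedan, Qiu and Shenker [23]: a unitary highest-weight Virasoro representation with central charge $c'<1$ has $c'=1-6/(k(k+1))$ for an integer $k\ge2$. In particular, $c'=0$ or $c'\ge\frac12$.

Fix $h$. The relations (3.1) and the vacuum condition determine every expectation value $\langle0|\mathcal T_{n_1}(h)\cdots\mathcal T_{n_r}(h)|0\rangle$ as a universal polynomial in the numbers

$$
\mu_j=2c\int d\Omega\,h^j,\qquad j\ge2.
$$

If all $\mu_j$ are set equal to $c'$, the same computation gives the vacuum expectation value of the ordinary Virasoro algebra with central charge $c'$.

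Now let $h$, with $0\le h\le1$, converge almost everywhere to the indicator function of a cap of area $v$. Every $\mu_j$ tends to $2cv$. Gram matrices remain positive semi-definite in the limit, so the Virasoro vacuum representation with $c'=2cv$ is unitary for every small $v>0$. This forces $c=0$. For $n\geq2$ we then have $\|\mathcal T_{-n}(h)|0\rangle\|^2=2n\langle0|\mathcal T_0(h^2)|0\rangle=0$. $\square$

## Appendix C: Commutators

### C.1 Generation of $\mathfrak a$

In this subsection $h$, $D$ and $e$ are time-independent. For a finite set $\Sigma\subset S$, let $\mathfrak a_0^\Sigma$ consist of the elements $(uh,D)\in\mathfrak a_0$ whose data $h$, $Y$ and $G$ vanish on $\Sigma$.

**Lemma.** *One has $[\mathfrak b,\mathfrak b]=\mathfrak b$, and $[\mathfrak a_0^\Sigma,\mathfrak a_w]=\mathfrak a_w$ for every $w\ge0$.*

*Proof.* Every point of $S$ has a neighbourhood on which $V(x)=1$, for some global vector field $V$ and some global function $x$ vanishing on $\Sigma$. Indeed, take $x$ to be a coordinate centred at the point, multiplied by a bump function. By a partition of unity, it suffices to treat $h$ and $D$ supported in such a neighbourhood.

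Put $e=\nabla_V+\frac12\nabla\!\cdot V$ and $D'=D-\frac12Y(x)\circ e$. The vector part $Y'$ of $D'$ obeys $Y'(x)=\frac12Y(x)$. By (2.3),

$$
[e,\,x\circ D']-[x\circ e,\,D']=D'+Y'(x)\circ e=D. \tag{C.1}
$$

This proves $[\mathfrak b,\mathfrak b]=\mathfrak b$. Multiplying by $u^w$, and attaching this factor to $e$ in the first bracket and to $D'$ in the second, gives $(0,u^wD)\in[\mathfrak a_0^\Sigma,\mathfrak a_w]$. Next, (4.1) gives

$$
\big[(0,u^w\,h\circ e),\,(ux,0)\big]=\big(u^{w+1}h,\;-w\,u^w(xh)\circ e\big). \tag{C.2}
$$

Hence $(u^{w+1}h,0)$ lies in $[\mathfrak a_0^\Sigma,\mathfrak a_w]$ as well. $\square$

The elements with $\ddot\xi=0$ are those of $\mathfrak a_{-1}\oplus\mathfrak a_0\oplus u\mathfrak b$. The lemma gives $u^{w+1}\mathfrak b=[u\mathfrak b,u^w\mathfrak b]$, so they generate every $u^w\mathfrak b$. Equation (C.2) then yields every $(u^{w+1}h,0)$. This completes the proof of Theorem 3.

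### C.2 Generation of $\mathfrak n$

Let $\mathfrak g$ be the Lie algebra generated by $\mathfrak a$ and $\partial^{-1}$. Its elements are anti-hermitian. We show that $\mathfrak n\subset\mathfrak g$.

**Step 1: odd powers of $\partial^{-1}$.** We have $L_{(u^2,0)}=u\partial u$, and

$$
[u\partial u,\partial^{-1}]=u\partial^{-1}+\partial^{-1}u,\qquad[u\partial^{-1}+\partial^{-1}u,\;\partial^{-j}]=2j\,\partial^{-j-2}.
$$

Hence $\partial^{-j}\in\mathfrak g$ for every odd $j\ge1$.

**Step 2: leading terms.** Fix an odd $j\geq1$ and set $\mathcal R_j=(\mathfrak g\cap\mathcal P_{-j})+\mathcal P_{-j-1}$. By (3.3), this space is stable under commutators with $\mathfrak a$. We claim that it contains $u^nU\partial^{-j-k}$ for all $n,k\ge0$ and $U\in\mathcal U_k$.

Write $\equiv$ for equality modulo $\mathcal P_{-j-1}$. The case $k=0$ follows from Step 1 and

$$
[L_{(u^{n+1}h,0)},\,\partial^{-j}]\equiv j(n+1)\,u^nh\,\partial^{-j}.
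$$

Assume the claim for some $k$. For $U\in\mathcal U_k$ and $D\in\mathfrak b$,

$$
[u^{n+1}D,\;U\partial^{-j-k}]\equiv u^{n+1}[D,U]\,\partial^{-j-k}+(n+1)(j+k)\,u^n\,UD\,\partial^{-j-k-1}. \tag{C.3}
$$

The left side lies in $\mathcal R_j$. So does the first term on the right, because $[D,U]\in\mathcal U_k$. The coefficient $(n+1)(j+k)$ is not zero, and the products $UD$ span $\mathcal U_{k+1}$ modulo $\mathcal U_k$. This proves the claim for $k+1$. Consequently $\mathcal R_j=\mathcal P_{-j}$ for every odd $j\ge1$.

**Step 3: termination.** Give $u^nU\partial^l$ the weight $n-l$, which is its eigenvalue under $[u\partial,\,\cdot\,]$. The spaces $\mathfrak g$, $\mathfrak n$ and $\mathcal P_r$ are graded by weight. All weights in $\mathcal P_{-j}$ are at least $j$.

Let $P\in\mathfrak n\cap\mathcal P_{-j}$ have weight $w$.

- If $j$ is even, then $P^\dagger=-P$ and (3.3) give $P\in\mathcal P_{-j-1}$.
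- If $j$ is odd, Step 2 gives $P'\in\mathfrak g$ with $P-P'\in\mathcal P_{-j-1}$. We may take $P'$ of weight $w$, and $P-P'$ is again anti-hermitian.

Starting from $j=1$ and repeating, we reach a remainder of weight $w$ in $\mathcal P_{-w-1}$. This remainder is zero, so $P\in\mathfrak g$. $\square$

## Appendix D: Proof of uniqueness

A configuration $\mathbf k=(\omega_i,\Omega_i)_{i=1}^N$ is called *generic* if its directions are distinct. Generic configurations are dense. For time-independent $h$, the supertranslation $\mathcal T_h$ multiplies the wave function by $t_h(\mathbf k)=\sum_i\omega_ih(\Omega_i)$.

**Lemma.** *Let $\delta:\mathcal W\to\mathcal W$ be hermitian and commute with all these $\mathcal T_h$. Then $\delta$ conserves particle number. At each generic $\mathbf k$ there is a matrix $\phi(\mathbf k)$ such that $(\delta\Psi)_N(\mathbf k)=\phi(\mathbf k)\Psi_N(\mathbf k)$.*

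*Proof.* Fix a generic $\mathbf k$ with $N$ particles. Let $\Psi\in\mathcal W$ be an $M$-particle state, with either $M<N$, or $M=N$ and $\Psi(\mathbf k)=0$. We show that it is a finite sum

$$
\Psi=\sum_s\big(\mathcal T_{h_s}-t_{h_s}(\mathbf k)\big)\Psi_s,\qquad\Psi_s\in\mathcal W. \tag{D.1}
$$

The functions $t_h$ are permutation symmetric, so we may symmetrize the $\Psi_s$ at the end. By a partition of unity, it suffices to work near one $M$-particle configuration $\mathbf k'$.

Suppose first that $\mathbf k'$ is not a permutation of $\mathbf k$. The measure $\sum_i\omega_i\delta_{\Omega_i}$ has $N$ distinct atoms and $M\le N$, so it differs from $\sum_i\omega_i'\delta_{\Omega_i'}$. Some $t_h-t_h(\mathbf k)$ is then non-zero near $\mathbf k'$, and we divide by it.

Suppose next that $\mathbf k'$ is a permutation of $\mathbf k$. Choose $h$ equal to $1$ or to a local coordinate $\theta^A$ near one direction $\Omega_i$, and zero near the others. The resulting functions $t_h$ are $\omega_i$ and $\omega_i\theta_i^A$, which form local coordinates. Since $\Psi(\mathbf k')=0$, Hadamard's lemma gives the required decomposition.

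Applying $\delta$ to (D.1) and evaluating at $\mathbf k$ gives $(\delta\Psi)_N(\mathbf k)=0$. The case $M<N$ shows that $\delta$ never raises the particle number. By hermiticity it never lowers it. The case $M=N$ shows that $(\delta\Psi)_N(\mathbf k)$ depends only on $\Psi_N(\mathbf k)$. $\square$

We now prove Theorem 5. Set $\delta(\xi)=\pi(\xi)-\widehat{\mathcal F}_\xi$, which vanishes on $\mathfrak a_{-1}\oplus\mathfrak a_0$ by assumption. Let $w\ge1$, and suppose that $\delta$ vanishes in all weights below $w$. For $\xi\in\mathfrak a_w$ and $\eta\in\mathfrak a_{-1}\oplus\mathfrak a_0$, subtracting the two representation identities gives

$$
[\widehat{\mathcal F}_\eta,\delta(\xi)]=i\,\delta([\eta,\xi]). \tag{D.2}
$$

For $\eta\in\mathfrak a_{-1}$, the bracket $[\eta,\xi]$ has weight $w-1$ and the right side vanishes. The lemma therefore applies to $\delta(\xi)$.

Fix a generic $\mathbf k$, let $\Sigma$ be its set of directions, and take $\eta=(uh,D)\in\mathfrak a_0^\Sigma$. On one particle, $L_\eta=-h(\omega\partial_\omega+\frac12)+D$. Since $h$, $Y$ and $G$ vanish on $\Sigma$,

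$$
(\widehat{\mathcal F}_\eta\Psi)_N(\mathbf k)=\frac i2\sum_{i=1}^N\nabla\!\cdot Y(\Omega_i)\;\Psi_N(\mathbf k).
$$

At $\mathbf k$, this operator acts as a number and $\delta(\xi)$ acts as a matrix. So the left side of (D.2), applied to any state, vanishes at $\mathbf k$.

By the lemma of Appendix C.1, the brackets $[\eta,\xi]$ of this kind span $\mathfrak a_w$. Hence $(\delta(\xi')\Psi)_N(\mathbf k)=0$ for every $\xi'\in\mathfrak a_w$ and every generic $\mathbf k$. By continuity $\delta(\xi')=0$, which completes the induction. $\square$

## References

[1] H. Bondi, M. G. J. van der Burg and A. W. K. Metzner, Proc. Roy. Soc. Lond. A **269** (1962) 21; R. Sachs, Phys. Rev. **128** (1962) 2851.

[2] G. Barnich and C. Troessaert, arXiv:0909.2617; M. Campiglia and A. Laddha, arXiv:1408.2228.

[3] L. Freidel, R. Oliveri, D. Pranzetti and S. Speziale, "The Weyl BMS group and Einstein's equations," arXiv:2104.05793.

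[4] L. Ciambelli, R. G. Leigh, C. Marteau and P. M. Petropoulos, "Carroll structures, null geometry and conformal isometries," arXiv:1905.02221.

[5] W.-B. Liu and J. Long, "Symmetry group at future null infinity I: Scalar theory," arXiv:2210.00516.

[6] W.-B. Liu and J. Long, "Symmetry group at future null infinity II: Vector theory," arXiv:2304.08347.

[7] W.-B. Liu and J. Long, "Symmetry group at future null infinity III: Gravitational theory," arXiv:2307.01068; W.-B. Liu, J. Long and X.-H. Zhou, "Quantum flux operators in higher spin theories," arXiv:2311.11361.

[8] W.-B. Liu, J. Long and X.-H. Zhou, "Electromagnetic helicity flux operators in higher dimensions," arXiv:2407.20077.

[9] W.-B. Liu and J. Long, "Covariant variation and its applications," arXiv:2607.28420.

[10] S.-M. Guo, W.-B. Liu and J. Long, "Quantum flux operators in the fermionic theory and their supersymmetric extension," arXiv:2412.20829.

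[11] E. Casali and R. G. Pozzi, "Light-ray charge operator algebra," arXiv:2612.35686.

[12] H. Casini, E. Testé and G. Torroba, "Modular Hamiltonians on the null plane and the Markov property of the vacuum state," arXiv:1703.10656.

[13] C. Córdova and S.-H. Shao, "Light-ray operators and the BMS algebra," arXiv:1810.05706.

[14] E. Himwich and M. Pate, "Light-ray operators and the $w_{1+\infty}$ algebra," arXiv:2512.18973.

[15] B. Zhu, "CFT$_3$ realizations and celestial representation theory of the $\mathcal L_\Lambda w_{1+\infty}$ algebra," arXiv:2608.24968.

[16] G. P. Korchemsky and A. Zhiboedov, "On the light-ray algebra in conformal field theories," arXiv:2109.13269.

[17] K. Nguyen, "Time-resolved energy detectors at null infinity," arXiv:2612.23122.

[18] A. C. Wall, "A proof of the generalized second law for rapidly changing fields and arbitrary horizon slices," arXiv:1105.3445.

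[19] T. Thiemann, "Observations on representations of the spatial diffeomorphism group and algebra in all dimensions," arXiv:2405.01201.

[20] V. Ovsienko and C. Roger, "Deforming the Lie algebra of vector fields on $S^1$ inside the Lie algebra of pseudodifferential symbols on $S^1$," Amer. Math. Soc. Transl. Ser. 2 **194** (1999).

[21] P. Śniady, "Quadratic bosonic and free white noises," arXiv:math-ph/0303048.

[22] A. Belin, D. M. Hofman, G. Mathys and M. T. Walters, "On the stress tensor light-ray operator algebra," arXiv:2011.13862.

[23] D. Friedan, Z. Qiu and S. Shenker, Phys. Rev. Lett. **52** (1984) 1575; Commun. Math. Phys. **107** (1986) 535.
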